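\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lo}{\Lambda_\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{problem}[Theorem]{Problem}

\begin{document}

\title[The local limit of $s$-harmonic functions on cones]{On the local limit of $s$-harmonic functions on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, cones, characteristic exponent, Martin kernel, Hardy's inequality}
\subjclass{35R11 (35B40, 47A55, 60G52)}

\begin{abstract}
We study the positive $s$-harmonic function $u_s$ of an open cone in $\R^n$, and its degree of homogeneity $\gamma_s$, as $s\nearrow1$. Terracini, Tortone and Vita obtained the limit $\min\{\gamma,2\}$ for $\gamma_s$, where $\gamma$ is the classical exponent, and limits of $u_s$ along subsequences. When the section of the cone admits Hardy's inequality, we show that $\gamma_s$ and $u_s$ are given by convergent power series, in $1-s$ if $\gamma\neq2$ and in $\sqrt{1-s}$ if $\gamma=2$. We compute the leading terms, identify the limit of $u_s$ in disconnected cones, and find the exact order of convergence, uniformly across the threshold $\gamma=2$. We also determine the limit of $\gamma_s$ for every open cone. For irregular cones in dimension $n\geq3$ it can differ from $\min\{\gamma,2\}$, it can be approached arbitrarily slowly, and $u_s$ can fail to converge.
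\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$ and a nonempty open subset $\omega$ of the unit sphere $S=S^{n-1}$, not necessarily connected, and let $C=\{r\theta: r>0,\ \theta\in\omega\}$. For $s\in(0,1)$ we are concerned with the problem
\begin{equation}\label{P}
\begin{cases}
(-\Delta)^su_s=0,\quad u_s>0&\text{in } C,\\
u_s=0&\text{in }\R^n\setminus C,
\end{cases}
\end{equation}
where
\[
(-\Delta)^su(x)=C(n,s)\,\mathrm{P.V.}\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\dd y,\qquad C(n,s)=\frac{4^ss\,\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(1-s)}.
\]
Ba\~nuelos and Bogdan \cite{BB} proved that \eqref{P}, in the sense recalled in Section~\ref{sec:form}, has exactly one solution with $\|u_s\|_{L^\infty(S)}=1$. It is homogeneous of a degree $\gamma_s\in[0,2s)$, the \emph{characteristic exponent} of the cone. This number governs the Green function, the heat kernel and the exit time of the stable process in $C$ \cite{BB,BKLP,Mi}. For fixed $s$, its behaviour in thin circular cones was found in \cite{BSS}.

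\medskip
To describe the case $s=1$, we write
\[
\lambda(g)=g(g+n-2),\qquad Q_g(v)=\int_S\big(|\nabla v|^2-\lambda(g)v^2\big).
\]
The classical exponent $\gamma=\gamma(\omega)\ge0$ is defined by $\lambda(\gamma)=\lambda_1(\omega)$, the first eigenvalue of $-\Delta_S$ on $H^1_0(\omega)$. We call the cone \emph{wide}, \emph{critical} or \emph{narrow} according as $\gamma<2$, $\gamma=2$ or $\gamma>2$. For $0\le g<\gamma$, let $w_g\in H^1_0(\omega)$ solve $-\Delta_Sw_g-\lambda(g)w_g=1$ in $\omega$, and put
\begin{equation}\label{tau}
\tau(g)=\max_{v\in H^1_0(\omega)\setminus\{0\}}\frac{(\int_Sv)^2}{Q_g(v)}=\int_Sw_g .
\end{equation}
The maximizers are the multiples of $w_g$. The function $\tau$ is continuous and increasing, and it tends to $+\infty$ as $g\nearrow\gamma$.

The main theorem of Terracini, Tortone and Vita \cite{TTV} states that
\begin{equation}\label{TTV}
\lim_{s\nearrow1}\gamma_s=\min\{\gamma,2\},\qquad
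\lim_{s\nearrow1}\frac{C(n,s)}{2s-\gamma_s}=\mu:=\begin{cases}0&\text{if }\gamma\le2,\\ 1/\tau(2)&\text{if }\gamma>2.\end{cases}
\end{equation}
It also states that subsequences of $u_s$ converge, in $L^2_{\rm loc}(\R^n)$ and locally uniformly in $C$, to solutions of $-\Delta\bar u=\mu\int_S\bar u$. For $\gamma\le2$ it gives no rate of convergence. If in addition $C$ is disconnected, the limit equation can have many normalized solutions, and convergence of the whole family is proved in \cite{TTV} under a symmetry assumption. This leaves the following questions.

\begin{problem}\leavevmode
\begin{itemize}
\item[(a)] How fast does $\gamma_s$ converge, in particular at and near $\gamma=2$?
\item[(b)] Does the whole family $u_s$ converge, to which solution, and in which norms?
\item[(c)] What remains true for a cone with no regularity at all?
\end{itemize}
\end{problem}

We answer (a) and (b) assuming that $\omega\ne S$ and that \emph{Hardy's inequality} holds:
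\begin{equation}\label{Hardy}
\int_\omega\frac{v^2}{d^2}\le c_H^2\int_\omega|\nabla v|^2\qquad\text{for all }v\in H^1_0(\omega),\qquad d=\operatorname{dist}(\cdot,S\setminus\omega).
\end{equation}
For $n=2$ this is always true, with $c_H=2$. In general it follows from the capacity density condition for $S\setminus\omega$ \cite{An,Le}. Thus it holds if $\omega$ is Lipschitz, or if $S\setminus\omega$ is a finite union of compact Ahlfors regular sets of dimensions greater than $n-3$.

For the statement on H\"older norms we also need the classical estimate
\begin{equation}\label{Holder}
r^{\alpha_0}[w]_{C^{0,\alpha_0}(S)}\le c\big(\|w\|_{L^\infty(\omega)}+r^2\|\Delta_Sw\|_{L^\infty(\omega)}\big),\qquad 0<r\le1,
\end{equation}
for all $w\in H^1_0(\omega)$ with bounded Laplacian in $\omega$. It holds with some $\alpha_0>0$ in Lipschitz cones \cite[Chapter 8]{GT}. It holds with $\alpha_0=1$ if $n=2$, and under a uniform exterior ball condition, hence in convex and in $C^{1,1}$ cones.

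Finitely many components of $\omega$ have first eigenvalue $\lambda_1(\omega)$. Let $\varphi_1,\dots,\varphi_m$ be their positive first eigenfunctions, normalized in $L^2$ and extended by zero, and let $p_i=\int_S\varphi_i$. We denote by $P_k$ the projection onto spherical harmonics of degree $k$, and we write $\psi=\Gamma'/\Gamma$. For $0<\gamma<2$ we define the symmetric $m\times m$ matrix
\begin{equation}\label{M}
M_{ij}=\sum_{k\ge0}\frac{\lambda(k)-\lambda(\gamma)}{2\gamma+n-2}\Big[\psi\Big(\frac{k+2-\gamma}2\Big)+\psi\Big(\frac{k+n-2+\gamma}2\Big)\Big]\int_SP_k\varphi_i\,P_k\varphi_j .
\end{equation}
Finally, let $c_n=4n/|S|=\lim_{s\nearrow1}C(n,s)/(1-s)$. We can now state the main theorem.

\begin{Theorem}\label{thm:main}
Assume \eqref{Hardy}. Put $t=1-s$ if $\gamma\ne2$, and $t=\sqrt{1-s}$ if $\gamma=2$. For $s$ close to $1$ there are convergent expansions
\begin{equation}\label{series}
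\gamma_s=\min\{\gamma,2\}-\sum_{j\ge1}a_jt^j,\qquad \frac{u_s|_S}{\int_Su_s}=\sum_{j\ge0}t^j\Phi_j\quad\text{in }H^1_0(\omega),
\end{equation}
with $a_1>0$. The leading terms are as follows.
\begin{itemize}
\item[1.] If $\gamma<2$, all entries of $M$ are positive and $a_1$ is its largest eigenvalue. The function $\Phi_0$ is a multiple of $\sum_i\xi_i\varphi_i$, where $\xi$ is the positive eigenvector of $M$.
\item[2.] If $\gamma=2$, then $\Phi_0$ is a multiple of $\sum_ip_i\varphi_i$ and
\[
a_1=\Big(\frac{c_n}{n+2}\sum_{i=1}^mp_i^2\Big)^{1/2}.
\]
\item[3.] If $\gamma>2$, then $\Phi_0$ is a multiple of $w_2$ and $a_1=2+c_n\tau(2)$.
\end{itemize}
If \eqref{Holder} also holds and $0<\alpha<\alpha_0\le1$, then the second series has a positive radius of convergence in $C^{0,\alpha}(S)$.
\end{Theorem}

\begin{remark}
The leading terms in case 3 are those of \cite{TTV}. In cases 1 and 2 the theorem removes the subsequences, and the limit is positive on exactly the $m$ components with the lowest eigenvalue. Under \eqref{Holder}, the limit $\bar u$ of $u_s$ satisfies $\|u_s-\bar u\|_{C^{0,\alpha}(S)}=O(t)$. This strengthens the uniform H\"older bounds proved in \cite{TTV} for $C^{1,1}$ cones. The exponent $\alpha=1$ is impossible, since $u_s=(x_n)_+^s$ in a half-space. For a quadrant of the plane, case 2 gives
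\[
\gamma_s=2-\frac2\pi\sqrt{1-s}+O(1-s).
\]
\end{remark}

The three regimes are joined by one scalar equation. If $\gamma>0$, let $g_s$ be the root in $(0,\min\{2s,\gamma\})$ of
\begin{equation}\label{secular}
2s-g=(1-s)\,\frac{g\,\lambda(g)\,\tau(g)}{|S|}.
\end{equation}
It exists and is unique by monotonicity. For a planar sector of opening $2\theta$, the equation reads $\pi(2s-g)=(1-s)(\tan g\theta-g\theta)$.

\begin{Theorem}\label{thm:uniform}
For every open cone with $\gamma>0$ and every $s\in(0,1)$ we have $\gamma_s\le g_s$. If \eqref{Hardy} holds, there is $c=c(n,c_H)$ such that, for all $s\in(0,1)$,
\[
0\le g_s-\gamma_s\le c\,(1-s),
\]
and, with $\ell=\min\{|\gamma-2|,1\}$,
\begin{equation}\label{twosided}
\frac1c\,\frac{1-s}{\ell+\sqrt{1-s}}\le\min\{\gamma,2\}-\gamma_s\le c\,\frac{1-s}{\ell+\sqrt{1-s}}.
\end{equation}
In particular, for $n=2$ these bounds hold for all $\omega\neq S$ with an absolute constant.
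\end{Theorem}

\subsection{On arbitrary open cones}
The limits \eqref{TTV} are stated in \cite{TTV} for all open cones. In that generality they need a correction, because a limit of $u_s|_S$ need not belong to $H^1_0(\omega)$. Let $X_s$ be the closure of $C_c^\infty(\omega)$ in $H^s(S)$, and let
\[
V=V(\omega)=H^1(S)\cap\bigcap_{0<s<1}X_s\ \supset\ H^1_0(\omega).
\]
This is a closed subspace of $H^1(S)$. We define $\gamma^*$ and $\tau^*$ as we defined $\gamma$ and $\tau$, with $V$ in place of $H^1_0(\omega)$ in the Rayleigh quotient and in the maximum \eqref{tau}. Under \eqref{Hardy} the two spaces coincide (Proposition~\ref{prop:T}).

\begin{Theorem}\label{thm:general}
Let $C$ be any open cone. Then
\[
\lim_{s\nearrow1}\gamma_s=\bar\gamma:=\min\{\gamma^*,2\},\qquad
\lim_{s\nearrow1}\frac{C(n,s)}{2s-\gamma_s}=\bar\mu:=\begin{cases}0&\text{if }\gamma^*\le2,\\1/\tau^*(2)&\text{if }\gamma^*>2.\end{cases}
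\]
Every sequence $s\nearrow1$ has a subsequence along which $u_s$ converges in $L^2_{\rm loc}(\R^n)$ and locally uniformly in $C$. The limit is $\bar\gamma$-homogeneous. Its restriction $\bar f$ to $S$ belongs to $V$, has $\|\bar f\|_{L^\infty(S)}=1$, and satisfies
\[
Q_{\bar\gamma}(\bar f,v)=\bar\mu\int_S\bar f\int_Sv\qquad\text{for all }v\in V.
\]
If $\omega$ is connected or $\gamma^*>2$, the whole family converges.
\end{Theorem}

We do not claim that \eqref{Hardy} is necessary for \eqref{series} in an individual cone. However, without any hypothesis one loses \eqref{TTV}, every rate of convergence, and the convergence of $u_s$.

\begin{Theorem}\label{thm:examples}
Let $n\ge3$.
\begin{itemize}
\item[1.] There is a connected open cone with $\gamma>2$ and $\gamma_s=s$ for all $s\in(0,1)$.
\item[2.] Let $\vartheta(s)>0$ tend to $0$ as $s\nearrow1$. There are an open cone with two components, with $V=H^1_0(\omega)$ and $\gamma<2$, and a sequence $s_j\nearrow1$, such that $\gamma-\gamma_{s_j}>\vartheta(s_j)$ for all $j$ and $u_{s_j}$ does not converge in $L^2_{\rm loc}(\R^n)$.
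\end{itemize}
\end{Theorem}

Reading the condition ``$v=0$ outside $\omega$'' almost everywhere does not restore \eqref{TTV}. For the plane slit along a ray it would give the limit $0$, whereas $\gamma_s=s-\frac12$ for $s>\frac12$ (see \cite[Section 2]{BKLP}).

\medskip
Apart from \cite{TTV}, the closest work known to us concerns the fractional Poisson problem in bounded domains. Jarohs, Salda\~na and Weth \cite{JSW} proved that in $C^2$ domains the solution is of class $C^1$ in $s$ up to $s=1$. Bungert and del Teso \cite{BdT} obtained rates in the energy norm. The threshold $\gamma=2$ has no counterpart there. In a cone it is caused by a pole, at $g=2s$, in the action of $(-\Delta)^s$ on $|x|^g$. We split off this pole as an operator of rank one. We then make the remainder a holomorphic family of bounded operators by composing it with complex powers of the Dirichlet Laplacian of $\omega$.

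Several ingredients come from earlier work. The passage from Hardy's inequality to boundary decay follows Davies \cite{Da}, and the perturbation theory is that of Rellich and Kato \cite{Ka}. The space $V$ and the first example are analogues of results of Lindqvist \cite{Li} and of Degiovanni and Marzocchi \cite{DM} on the dependence of the $p$-Laplacian on $p$. Periodic perforations were used by Brasco and Salort \cite{BS} to separate local from fractional eigenvalues.

\medskip
Section~\ref{sec:form} characterizes $\gamma_s$ by a quadratic form on $S$, and Section~\ref{sec:general} uses this to prove Theorem~\ref{thm:general}. Section~\ref{sec:holo} constructs the holomorphic families. Theorems~\ref{thm:main} and~\ref{thm:uniform} are proved in Section~\ref{sec:exp}, and Theorem~\ref{thm:examples} in Section~\ref{sec:ex}.

\section{Homogeneous $s$-harmonic functions: a quadratic form on the sphere}\label{sec:form}

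In this section $\omega$ is arbitrary. Functions on $\omega$ are always extended by zero. Integrals with no domain indicated are over $S$. We write $\|\cdot\|$ for the norm of $L^2(S)$ and $\langle f,h\rangle=\int fh$, without complex conjugation. A quadratic form and its bilinear form are denoted by the same letter. We put
\[
\Lambda=(1-\Delta_S)^{1/2}=\sum_kb_kP_k,\qquad b_k=(1+\lambda(k))^{1/2},
\]
so that $\|\Lambda^\sigma f\|$ is the norm of $H^\sigma(S)$.

Let $Z_D$ be the position of the isotropic $2s$-stable process when it first leaves an open set $D$. We use \cite[Theorem 3.2]{BB} in the following form; see also \cite[Section 2]{BKLP}. Up to a factor, there is exactly one nontrivial function $u_s\ge0$ which vanishes outside $C$ and satisfies
\begin{equation}\label{mean}
u_s(x)=\mathbb E_x\,u_s(Z_D)\qquad\text{for all bounded open }D\subset C\text{ and all }x\in D.
\end{equation}
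It is locally bounded and homogeneous of degree $\gamma_s\in[0,2s)$. By \eqref{mean}, it is positive and smooth in $C$, and $(-\Delta)^su_s=0$ in $\mathcal D'(C)$. We write $f_s=u_s|_S$.

If $Y$ is a spherical harmonic of degree $k$ and $-n<g<2s$, then
\[
(-\Delta)^s\big(|x|^gY(x/|x|)\big)=m_k(s,g)\,|x|^{g-2s}\,Y(x/|x|)\qquad\text{for }x\ne0,
\]
where
\begin{equation}\label{mk}
m_k(s,g)=4^s\,\frac{\Gamma(\frac{k+n+g}2)\,\Gamma(\frac{k+2s-g}2)}{\Gamma(\frac{k+n+g-2s}2)\,\Gamma(\frac{k-g}2)}.
\end{equation}
For $2s-n<g<0$ this follows from the classical formula for the Fourier transform of $|x|^gY$ \cite[Chapter IV, Theorem 4.1]{SW}. It extends to the stated range because both sides are analytic in $g$. Since $m_k\sim k^{2s}$ as $k\to\infty$, the form
\[
q_{s,g}(f,h)=\sum_{k\ge0}m_k(s,g)\langle P_kf,P_kh\rangle
\]
is bounded on $H^s(S)$.

For smooth $f$, write $f(\theta)-r^gf(\zeta)=f(\theta)(1-r^g)+r^g(f(\theta)-f(\zeta))$ in the singular integral, and symmetrize in $\theta,\zeta\in S$. This gives
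\begin{equation}\label{kernel}
\begin{gathered}
q_{s,g}(f)=m_0(s,g)\|f\|^2+\frac12\iint\big(f(\theta)-f(\zeta)\big)^2K_{s,g}(\theta,\zeta),\\
K_{s,g}(\theta,\zeta)=C(n,s)\int_0^\infty\frac{r^{n-1+g}}{|\theta-r\zeta|^{n+2s}}\dd r .
\end{gathered}
\end{equation}
By density, \eqref{kernel} holds on all of $H^s(S)$.

\begin{Lemma}\label{lem:mk}
Let $s\in(0,1)$.
\begin{itemize}
\item[(i)] Each $m_k(s,\cdot)$ is strictly decreasing on $[0,2s)$.
\item[(ii)] For $0<g<2s$ there is $\kappa>0$ such that, for all real $v\in H^1(S)$,
\[
\kappa\,q_{s,g}(v)\le Q_g(v)-\nu(s,g)\Big(\int v\Big)^2,\qquad\text{where }\ \nu(s,g)=\frac{(1-s)\,g\,\lambda(g)}{|S|\,(2s-g)}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By the Beta integral,
\[
F(y):=\frac{\Gamma(y+s)}{\Gamma(y)}=\frac s{\Gamma(1-s)}\int_0^1\frac{(1-r^y)\,r^{s-1}}{(1-r)^{1+s}}\dd r\qquad(y>-s).
\]
Hence $F$ is strictly increasing and strictly concave, and $F(0)=0$. We have $m_k=4^sF(x)F(y)$, where $y=\frac{k-g}2>-s$ and $x=\frac{k+n+g-2s}2>\max\{y,0\}$. So $\partial_gm_k$ is a positive multiple of $F'(x)F(y)-F(x)F'(y)$. This is negative, because $0<F'(x)<F'(y)$ and $F(x)>\max\{F(y),0\}$.

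(ii) The function $J(y)=\Gamma(y)/\Gamma(y+1-s)$ is positive and decreasing on $(0,\infty)$, and
\begin{equation}\label{factor}
\begin{gathered}
m_k(s,g)=\big(\lambda(k)-\lambda(g)\big)\,j(k),\\
j(k)=4^{s-1}J\Big(\frac{k+2s-g}2\Big)J\Big(\frac{k+n-2+g}2\Big).
\end{gathered}
\end{equation}
The function $j$ decreases in the real variable $k\ge0$. With $\kappa=1/j(g)$ we therefore have $\kappa m_k\le\lambda(k)-\lambda(g)$ for all $k$. For $k=0$ we can do better. Since $J(y)=\frac{y+1-s}yJ(y+1)$,
\[
\frac{j(0)}{j(g)}\ge\frac{J(s-g/2)}{J(s)}\ge\frac{s(2-g)}{2s-g}=1+\frac{(1-s)g}{2s-g}.
\]
Thus $\kappa m_0\le-\lambda(g)-|S|\nu(s,g)$. It remains to note that $\|P_0v\|^2=(\int v)^2/|S|$.
\end{proof}

\begin{Proposition}\label{prop:var}
The form $q_{s,\gamma_s}$ is nonnegative on $X_s$, and its kernel in $X_s$ is spanned by $f_s$. Conversely, let $0\le g<2s$ and suppose that $q_{s,g}\ge0$ on $X_s$. Then $g\le\gamma_s$, with equality if $q_{s,g}$ has a nontrivial kernel in $X_s$.
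\end{Proposition}

\begin{proof}
We first show that $f_s\in X_s$. Let $D=C\cap B_4$ and let $G_D$ be its Green operator. The process does not leave a ball through its boundary, and $u_s$ vanishes outside $C$. So \eqref{mean} and the Ikeda--Watanabe formula give
\[
u_s=G_DF\ \text{ in }D,\qquad F(x)=C(n,s)\int_{|y|>4}\frac{u_s(y)}{|x-y|^{n+2s}}\dd y .
\]
The function $F$ is bounded on $B_3$. The functions $v_j=G_D\min\{F,j\}$ increase to the bounded function $u_s1_D$. They belong to the closure of $C_c^\infty(D)$ in $H^s(\R^n)$, and they are weak solutions of $(-\Delta)^sv_j=\min\{F,j\}$ in $D$ \cite[Section 4.4]{FOT}. Take $\eta\in C_c^\infty(B_3)$ with $\eta=1$ on $B_2$. Testing with $\eta^2v_j$ gives
\begin{multline*}
\|(-\Delta)^{s/2}(\eta v_j)\|^2_{L^2(\R^n)}=\int_D\eta^2v_j\min\{F,j\}\dd x\\
+\frac{C(n,s)}2\iint_{D\times D}v_j(x)v_j(y)\frac{(\eta(x)-\eta(y))^2}{|x-y|^{n+2s}}\dd x\dd y,
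\end{multline*}
which is bounded in $j$. By weak compactness, $\eta u_s$ belongs to the closure of $C_c^\infty(C)$ in $H^s(\R^n)$. The map $v\mapsto\int_1^2v(r\,\cdot)\dd r$ is bounded from $H^\sigma(\R^n)$ to $H^\sigma(S)$ for $\sigma=0,1$, and hence for $\sigma=s$. It sends $C_c^\infty(C)$ into $C^\infty_c(\omega)$, and $\eta u_s$ to a positive multiple of $f_s$. Therefore $f_s\in X_s$.

Next, let $\phi\in C_c^\infty(\omega)$, $\chi\in C_c^\infty(0,\infty)$ and $\Psi(x)=\chi(|x|)\phi(x/|x|)$. For smooth $f$ and $0\le g<2s$,
\[
\int_{\R^n}|x|^gf(x/|x|)\,(-\Delta)^s\Psi\dd x=q_{s,g}(f,\phi)\int_0^\infty\chi(r)r^{n-1+g-2s}\dd r .
\]
Both sides are continuous in $f\in L^2(S)$, since $\phi$ is smooth and $|(-\Delta)^s\Psi|\le c(1+|x|)^{-n-2s}$. Taking $f=f_s$ and $g=\gamma_s$, we find $q_{s,\gamma_s}(f_s,\phi)=0$. By density this holds for all $\phi\in X_s$.

We now use the ground state substitution, as in \cite{FLS}. For $\phi\in C_c^\infty(\omega)$, subtract $q_{s,\gamma_s}(f_s,\phi^2/f_s)=0$ from $q_{s,\gamma_s}(\phi)$. By \eqref{kernel},
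\[
q_{s,\gamma_s}(\phi)=\frac12\iint_{\omega\times\omega}\Big(\frac{\phi(\theta)}{f_s(\theta)}-\frac{\phi(\zeta)}{f_s(\zeta)}\Big)^2f_s(\theta)f_s(\zeta)K_{s,\gamma_s}(\theta,\zeta).
\]
By Fatou's lemma the inequality ``$\ge$'' holds for all $\phi\in X_s$. This proves the first assertion.

The converse follows from Lemma~\ref{lem:mk}(i). If $g>\gamma_s$, then $q_{s,g}(f_s)<0$. If $g<\gamma_s$, then $q_{s,g}>0$ on $X_s\setminus\{0\}$.
\end{proof}

Near $s=1$, the only singular multiplier is $m_0$. Let
\[
\mathcal O=\big\{(s,g)\in\mathbb C^2:|s-1|<\tfrac18,\ \operatorname{dist}(g,[0,2])<\tfrac14\big\}.
\]
We put $r_k=m_k$ for $k\ge1$, and
\[
r_0(s,g)=\frac{2s-g}{2-g}\,m_0(s,g)=-4^s\,\frac g2\,\frac{\Gamma(\frac{n+g}2)\,\Gamma(1+s-\frac g2)}{\Gamma(\frac{n+g}2-s)\,\Gamma(2-\frac g2)} .
\]
All $r_k$ are holomorphic in $\mathcal O$, and $r_k(1,g)=\lambda(k)-\lambda(g)$. By Stirling's formula,
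\begin{equation}\label{stirling}
r_k(s,g)=k^{2s}\big(1+O(1/|k|)\big)
\end{equation}
uniformly in $\mathcal O$, also for complex $k$ with $\operatorname{Re}k\ge1$. With $R_{s,g}=\sum_kr_k(s,g)P_k$ we obtain the decomposition
\begin{equation}\label{split}
\begin{gathered}
q_{s,g}(f,h)=\langle R_{s,g}f,h\rangle-\mu(s,g)\int f\int h,\\
\mu(s,g)=\beta(s,g)\,\frac{1-s}{2s-g},\qquad\beta=-\frac{2r_0}{|S|}.
\end{gathered}
\end{equation}
Here $\beta(1,g)=2\lambda(g)/|S|$, so $\beta(1,2)=c_n$. Moreover $\mu(s,g)\ge0$ when $0\le g<2s<2$.

\section{The limit for $s\nearrow1$ in arbitrary cones}\label{sec:general}

We first note that $V$ is stable under $v\mapsto|v|$. Indeed, let $\phi_j\in C_c^\infty(\omega)$ converge to $v$ in $H^s(S)$. The functions $|\phi_j|\in H^1_0(\omega)$ are bounded in $H^s(S)$ and converge to $|v|$ in $L^2$, so $|v|\in X_s$. In particular, the first eigenvalue on $V$ has a nonnegative eigenfunction.

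\subsection{Proof of Theorem \ref{thm:general}}

\emph{Step 1: the limit problem.} Put $\mu_s=\mu(s,\gamma_s)\ge0$, $\tilde u_s=u_s/\|f_s\|$ and $\tilde f_s=\tilde u_s|_S$. Fix $\phi\in C_c^\infty(\omega)$ with $\int\phi=1$. By Proposition~\ref{prop:var} and \eqref{split}, we have $\mu_s\le\langle R_{s,\gamma_s}\phi,\phi\rangle\le c$ for $s$ near $1$. By \eqref{stirling}, $r_k\ge\frac12b_k^{2s}-c$. Hence $q_{s,\gamma_s}(\tilde f_s)=0$ implies $\|\Lambda^s\tilde f_s\|\le c$.

Along a subsequence, then, $\gamma_s\to g\in[0,2]$, $\mu_s\to\mu_1\ge0$, and $\tilde f_s\to\tilde f$ in $H^\sigma(S)$ for every $\sigma<1$. We have $\tilde f\ge0$, $\|\tilde f\|=1$, and $\tilde f\in X_\sigma$ for every $\sigma<1$. By Fatou's lemma $\tilde f\in H^1(S)$, so $\tilde f\in V$. For $v\in V$,
\[
\sum_{k>N}\big|r_k(s,\gamma_s)\langle P_k\tilde f_s,P_kv\rangle\big|\le c\Big(\sum_{k>N}b_k^2\|P_kv\|^2\Big)^{1/2}.
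\]
We can therefore pass to the limit in $q_{s,\gamma_s}(\tilde f_s,v)=0$, and likewise in $q_{s,\gamma_s}(v)\ge0$. The result is
\begin{equation}\label{limitform}
Q_g(\tilde f,v)=\mu_1\int\tilde f\int v,\qquad Q_g(v)\ge\mu_1\Big(\int v\Big)^2\qquad\text{for all }v\in V.
\end{equation}

The inequality gives $g\le\gamma^*$. If $g<2$, then $\mu_1=0$ by \eqref{split}, so $Q_g(\tilde f)=0$ and $g=\gamma^*$. In that case $C(n,s)/(2s-\gamma_s)\to0$. If $g=2$, then \eqref{limitform} shows that
\[
\mu_1=\min\Big\{Q_2(v):v\in V,\ \int v=1\Big\}=\bar\mu .
\]
In that case $C(n,s)/(2s-\gamma_s)\to\mu_1$, because $\beta(1,2)=c_n$. In both cases $g=\bar\gamma$ and $\mu_1=\bar\mu$, whatever the subsequence. This proves the two limits.

Moreover $\tilde u_s$ converges in $L^2_{\rm loc}(\R^n)$ to the $\bar\gamma$-homogeneous extension $\tilde u$ of $\tilde f$. By \eqref{limitform}, $\tilde u$ is smooth in $C$.

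\smallskip
\emph{Step 2: uniform convergence and normalization.} Let $x\in C$ and $B=B_r(x)$. Either $Z_{B\cap C}\notin C$ or $Z_{B\cap C}=Z_B$. So \eqref{mean} gives $u_s(x)\le\mathbb E_xu_s(Z_B)$, with equality if $B\subset C$. The inequality is trivial for $x\notin C$. By M.~Riesz's formula, $Z_B-x$ has density
\[
\frac{2\sin\pi s}{\pi|S|}\,\frac{r^{2s}}{(|y|^2-r^2)^s|y|^n},\qquad|y|>r .
\]
Fix $0\le\chi\in C_c^\infty(1,2)$ with integral $1$, and $\rho\in(0,\frac14)$. Averaging in $r$ against $\rho^{-1}\chi(r/\rho)$, we get
\begin{equation}\label{submean}
\tilde u_s\le\tilde u_s*k_{s,\rho},\qquad\text{with equality at }x\text{ if }B_{2\rho}(x)\subset C,
\end{equation}
where $k_{s,\rho}(y)=\rho^{-n}k_s(y/\rho)$ and
\[
k_s(y)=\frac{|y|^{1-n}}{|S|}\int_0^1\chi(r|y|)\,\frac{2\sin\pi s}\pi\,\frac{r^{2s}}{(1-r^2)^s}\dd r .
\]
As $s\nearrow1$, $k_s$ converges locally uniformly to the probability density $k_1(y)=\chi(|y|)|y|^{1-n}/|S|$. Also $k_s(y)\le c(1-s)|y|^{-n-2s}$ for $|y|\ge3$. By homogeneity and Step 1, for $x\in S$,
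\[
\int_{|y|>2}\tilde u_s(x-y)k_{s,\rho}(y)\dd y\le c\rho^{2s}\,\frac{1-s}{2s-\gamma_s}\le c\rho^{2s}.
\]
Hence, along our subsequence,
\[
\limsup\,\|\tilde u_s*k_{s,\rho}-\tilde u*k_{1,\rho}\|_{L^\infty(S)}\le c\rho^2 .
\]
Since $\rho$ is arbitrary, the equality in \eqref{submean} gives locally uniform convergence in $\omega$, and so in $C$. The inequality in \eqref{submean} shows first that $\tilde f$ is bounded, and then that
\[
\|\tilde f\|_\infty\le\liminf\|\tilde f_s\|_\infty\le\limsup\|\tilde f_s\|_\infty\le(1+2\rho)^2\|\tilde f\|_\infty+c\rho^2.
\]
Thus $\|\tilde f_s\|_\infty\to\|\tilde f\|_\infty$, and $u_s\to\tilde u/\|\tilde f\|_\infty$.

\smallskip
\emph{Step 3: uniqueness.} If $\gamma^*>2$, then $Q_2$ is coercive on $V$, and \eqref{limitform} determines $\tilde f$ up to a factor. Suppose that $\gamma^*\le2$ and that $\omega$ is connected. If $v$ is a first eigenfunction on $V$, so is $|v|$. By the strong maximum principle, $v$ has no zero in $\omega$. Hence the first eigenspace, which contains $\tilde f$, is one-dimensional. \qed

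\section{Holomorphic dependence on $s$ under Hardy's inequality}\label{sec:holo}

In this section we assume \eqref{Hardy} and put $\delta=\frac12\min\{1,1/c_H\}$. Let $A$ be the operator $1-\Delta_S$ on $L^2(\omega)$ with form domain $H^1_0(\omega)$, and let $\Lo=A^{1/2}$. It has compact inverse, and
\begin{equation}\label{local}
\langle\Lo f,\Lo h\rangle=\langle\Lambda f,\Lambda h\rangle\qquad\text{for }f,h\in H^1_0(\omega).
\end{equation}

\subsection{Sobolev norms}
The constants in this subsection depend on $\omega$ only through $n$ and $c_H$.

\begin{Lemma}\label{lem:shift}
For $0<\sigma<1+\delta$ and $f\in D(\Lo^\sigma)$ we have $\|\Lambda^\sigma f\|\le c\|\Lo^\sigma f\|$. The constant is locally uniform in $\sigma$.
\end{Lemma}

\begin{proof}
First let $f$ be a real linear combination of eigenfunctions of $\Lo$ with eigenvalues at most $L$, where $L\ge1$. Let $0<r\le1/L$. The Lipschitz weight $\varpi=\max\{d,r\}^{-\delta}$ satisfies $|\nabla\varpi|\le\delta\varpi/d$. We have
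\begin{equation}\label{agmon}
\|\nabla(\varpi f)\|^2=\int_\omega\varpi^2f\,(-\Delta_Sf)+\int|\nabla\varpi|^2f^2 .
\end{equation}
By \eqref{Hardy}, the last term is at most $\frac14\|\nabla(\varpi f)\|^2$. H\"older's inequality and \eqref{Hardy} then give
\[
\tfrac34\|\nabla(\varpi f)\|^2\le L^2\|f\|\,\|d^{-2\delta}f\|\le L^2\|f\|^{2-2\delta}\|f/d\|^{2\delta}\le cL^{2+2\delta}\|f\|^2 .
\]
On $\{d<r\}$ the weight equals $r^{-\delta}$. Applying \eqref{Hardy} to $\varpi f$ once more, we obtain
\begin{equation}\label{layer}
\|f\|_{L^2(\{d<r\})}+r\|\nabla f\|_{L^2(\{d<r\})}\le c(rL)^{1+\delta}\|f\| .
\end{equation}

By mollifying the indicator function of $\{d>r/2\}$, we find a smooth $\eta$ with $\eta=0$ on $\{d<r/4\}$, $\eta=1$ on $\{d>3r/4\}$ and $|\nabla^j\eta|\le cr^{-j}$ for $j\le2$. Then $\eta f\in C_c^\infty(\omega)$, and \eqref{layer} yields
\begin{equation}\label{high}
\|1_{[1/r,\infty)}(\Lambda)f\|\le\|(1-\eta)f\|+r^2\|\Lambda^2(\eta f)\|\le c(rL)^{1+\delta}\|f\| .
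\end{equation}

For a general $f$, write $f=\sum_{j\ge0}f^j$ with $f^j=1_{[2^j,2^{j+1})}(\Lo)f$. We use \eqref{high} when $j<i$, and the trivial bound otherwise. This gives
\[
2^{i\sigma}\|1_{[2^i,2^{i+1})}(\Lambda)f\|\le c\sum_{j\ge0}\min\big\{2^{(i-j)\sigma},\,2^{-(i-j)(1+\delta-\sigma)}\big\}\,2^{j\sigma}\|f^j\| .
\]
Young's inequality for sequences completes the proof.
\end{proof}

Imaginary powers of $\Lambda$ and $\Lo$ are unitary. By Lemma~\ref{lem:shift}, the operators
\[
W(z)=\Lambda^z\Lo^{-z}:L^2(\omega)\to L^2(S)
\]
are therefore locally bounded in the strip $0<\operatorname{Re}z<1+\delta$. Their matrix entries in the two bases of eigenfunctions are entire in $z$. Hence $W$ is holomorphic in operator norm \cite[Chapter III, \S3]{Ka}. So is its transpose $W^\top$ with respect to $\langle\cdot,\cdot\rangle$. In the same way, by \eqref{stirling}, $G_{s,g}=\Lambda^{-2s}R_{s,g}$ is a bounded holomorphic family of operators on $L^2(S)$ for $(s,g)\in\mathcal O$. Thus
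\[
T(s,g)=W^\top(s)\,G_{s,g}\,W(s)
\]
is a bounded holomorphic family of operators on $L^2(\omega)$ in the set $\mathcal O'=\mathcal O\cap\{|s-1|<\delta/4\}$. We also put $e_s=\Lo^{-s}1$, which is holomorphic in $s$ with values in $L^2(\omega)$.

\begin{Proposition}\label{prop:T}
For $1-\delta<s\le1$ we have $X_s=D(\Lo^s)$. Moreover $V=H^1_0(\omega)$ and $T(1,g)=I-(1+\lambda(g))A^{-1}$. For real $(s,g)\in\mathcal O'$ with $0\le g<2s<2$,
\begin{equation}\label{represent}
q_{s,g}(\Lo^{-s}h)=\langle T(s,g)h,h\rangle-\mu(s,g)\langle e_s,h\rangle^2\qquad\text{for all }h\in L^2(\omega).
\end{equation}
\end{Proposition}

\begin{proof}
Let $h,h'$ be finite combinations of eigenfunctions of $\Lo$. By \eqref{local},
\[
\langle W(s)h,W(2-s)h'\rangle=\langle\Lambda\Lo^{-s}h,\Lambda\Lo^{s-2}h'\rangle=\langle h,h'\rangle .
\]
So $W^\top(2-s)W(s)=I$, and $\|\Lo^sf\|\le c\|\Lambda^sf\|$ on $D(\Lo^s)$, uniformly for $s$ near $1$. By Lemma~\ref{lem:shift} the two norms are equivalent. Since $C_c^\infty(\omega)$ is dense in $D(\Lo)$, it is dense in $D(\Lo^s)$. Hence $D(\Lo^s)=X_s$.

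If $f\in V$, then $\|\Lo^sf\|\le c\|\Lambda f\|$ as $s\nearrow1$. So $f\in D(\Lo)=H^1_0(\omega)$ by monotone convergence. The two formulas follow from \eqref{local} and \eqref{split}.
\end{proof}

\subsection{H\"older norms}
To expand $u_s$ in norms stronger than that of $L^2$, we use the operators
\[
U(s,g)=\Lo^{-1}\,W^\top(2s-1)\,G_{s,g}\,\Lambda:\ H^1(S)\to H^1_0(\omega).
\]
They are holomorphic in $\mathcal O'$. If $f$ is a spherical polynomial, then $U(s,g)f=A^{-s}(R_{s,g}f)|_\omega$. Testing against eigenfunctions of $\Lo$ shows that, on $H^1_0(\omega)$,
\begin{equation}\label{intertwine}
U(1,g)=I-(1+\lambda(g))A^{-1},\qquad\Lo^sU(s,g)=T(s,g)\Lo^s\quad\text{for real }s\le1.
\end{equation}

\begin{Proposition}\label{prop:U}
Assume also \eqref{Holder}. Let $0<\alpha<\alpha_0\le1$ and $\mathcal Y=H^1_0(\omega)\cap C^{0,\alpha}(S)$. Then $A^{-1}$ is compact on $\mathcal Y$, and the eigenfunctions of $A$ belong to $\mathcal Y$. In $\mathcal O'\cap\{|s-1|<\alpha/4\}$, the family $U(s,g)$ is holomorphic with values in the bounded operators on $\mathcal Y$, and $A^{-s}1$ is holomorphic with values in $\mathcal Y$.
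\end{Proposition}

\begin{proof}
For $y\ge0$ put $L=\sqrt{1+y}$. The maximum principle, and \eqref{Holder} with $r=1/L$, give
\begin{equation}\label{res1}
\|(A+y)^{-1}v\|_\infty+L^{-\alpha_0}[(A+y)^{-1}v]_{C^{0,\alpha_0}}\le cL^{-2}\|v\|_\infty .
\end{equation}
Eigenfunctions are bounded, so the first two assertions follow. The assertion on $A^{-s}1$ follows from \eqref{res1} and the formula
\begin{equation}\label{bala}
A^{-s}=\frac1{\Gamma(s)\Gamma(2-s)}\int_0^\infty y^{1-s}(A+y)^{-2}\dd y,\qquad0<\operatorname{Re}s<2 .
\end{equation}

If $v\in C^\infty(S)$, then $v-(A+y)^{-1}(\Lambda^2+y)v$ solves the homogeneous equation in $\omega$ with boundary values $v$. So it is bounded by $\|v\|_\infty$. Consequently
\begin{equation}\label{res2}
\|(A+y)^{-1}\Lambda^2v\|_\infty\le3\|v\|_\infty .
\end{equation}

Let $f\in\mathcal Y$ with $\|f\|_{C^{0,\alpha}}\le1$. Put $\sigma=\operatorname{Re}s$ and $\kappa=2\sigma-\alpha$, so that $\kappa$ stays in a compact subset of $(0,2)$. Take a smooth dyadic partition of unity $(\chi_i)_{i\ge0}$ on $[0,\infty)$, and let
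\[
F_i=\sum_k\chi_i(k)\,r_k(s,g)\,P_kf .
\]
Then $U(s,g)f=\sum_iA^{-s}F_i$ in $H^1_0(\omega)$.

We use two standard facts \cite[Chapters 2 and 4]{DX}. First, for $\eta\in C_c^\infty(\frac14,4)$ and $N\geq1$, the norm of $\sum_k\eta(k/N)P_k$ on continuous functions is bounded in terms of finitely many derivatives of $\eta$, independently of $N$. Second, by Jackson's theorem, $f$ is uniformly within $cN^{-\alpha}$ of a spherical polynomial of degree less than $N$. By \eqref{stirling} and Cauchy's estimates, $|\partial_k^jr_k|\le c_jk^{2\sigma-j}$ for $k\ge2$. For $i\ge2$, the multiplier defining $F_i$ annihilates polynomials of degree less than $2^{i-2}$. Therefore
\[
\|F_i\|_\infty+4^i\|\Lambda^{-2}F_i\|_\infty\le c\,2^{i\kappa}\qquad(i\ge0).
\]
By \eqref{res1} and \eqref{res2},
\[
\sum_i\|(A+y)^{-1}F_i\|_\infty\le c\sum_i2^{i\kappa}\min\{L^{-2},4^{-i}\}\le cL^{\kappa-2}.
\]
We apply \eqref{res1} again and insert the result in \eqref{bala}. This gives $\|U(s,g)f\|_\infty\le c$. For points $\theta,\zeta\in S$ at distance $r\le1$, it also gives
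\[
|U(s,g)f(\theta)-U(s,g)f(\zeta)|\le c\int_0^\infty y^{1-\sigma}L^{2\sigma-\alpha-4}\min\{1,(Lr)^{\alpha_0}\}\dd y\le cr^\alpha .
\]
So $U(s,g)$ is uniformly bounded on $\mathcal Y$. Closed balls of $C^{0,\alpha}(S)$ are convex and closed in $L^2$. Hence the Cauchy integrals for the Taylor coefficients of $U$ obey Cauchy's estimates in the operator norm of $\mathcal Y$. This proves holomorphy.
\end{proof}

\section{Characteristic exponent $\gamma_s$: expansions and uniform bounds}\label{sec:exp}

We need the following standard consequence of analytic perturbation theory.

\begin{Lemma}\label{lem:pert}
Let $a_1\in\R$. Let $\cT(t,a)$ be a holomorphic family of bounded operators on $L^2(\omega)$, defined near $(0,a_1)\in\mathbb C^2$, which is real and symmetric for real $(t,a)$. Suppose that $\cT_0=\cT(0,a_1)\ge0$ is a compact perturbation of the identity, with kernel $\mathcal N$. Assume one of the following.
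\begin{itemize}
\item[(i)] $\mathcal N$ is spanned by a real function $h_0$, and $\langle\partial_a\cT(0,a_1)h_0,h_0\rangle\ne0$.
\item[(ii)] $\cT(0,a)=\cT_0$ for all $a$. The compression $\mathcal M(a)$ of $\partial_t\cT(0,a)$ to $\mathcal N$ satisfies $\mathcal M(a_1)\ge0$. The kernel of $\mathcal M(a_1)$ is spanned by a real function $h_0$, and $\langle\mathcal M'(a_1)h_0,h_0\rangle\ne0$.
\end{itemize}
Then there are holomorphic functions $a(t)$ and $h(t)$ near $0$, real for real $t$, with $a(0)=a_1$, $h(0)=h_0$ and $\cT(t,a(t))h(t)=0$. Moreover $\cT(t,a(t))\ge0$ for small $t>0$.
\end{Lemma}

\begin{proof}
(i) Zero is a simple isolated eigenvalue of $\cT_0$. By the Riesz projection, it continues to a holomorphic eigenvalue $E(t,a)$ with a holomorphic eigenvector. For real parameters both are real, and $E$ is the bottom of the spectrum. We have
\[
\partial_aE(0,a_1)=\langle\partial_a\cT(0,a_1)h_0,h_0\rangle/\|h_0\|^2\neq0 .
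\]
The implicit function theorem then gives $a(t)$ with $E(t,a(t))=0$.

(ii) Write $\cT$ in blocks with respect to $\mathcal N\oplus\mathcal N^\perp$. Near $(0,a_1)$ the block $\cT_{22}$ is invertible, and it is positive for real parameters. The other three blocks vanish at $t=0$. Hence
\[
\Sigma(t,a)=t^{-1}\big(\cT_{11}-\cT_{12}\cT_{22}^{-1}\cT_{21}\big)
\]
is holomorphic, with $\Sigma(0,a)=\mathcal M(a)$. The proof of (i), applied to $\Sigma$ on $\mathcal N$, gives $a(t)$ and a null vector $v(t)$. We take $h=v-\cT_{22}^{-1}\cT_{21}v$. For $t>0$, both $\cT_{22}$ and its Schur complement $t\Sigma$ are nonnegative at $(t,a(t))$. So $\cT(t,a(t))\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\bar\gamma=\min\{\gamma,2\}$, which is positive by \eqref{Hardy}. We substitute $g=\bar\gamma-at$, together with $s=1-t$ if $\gamma\ne2$ and $s=1-t^2$ if $\gamma=2$. We then define
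\[
\cT(t,a)h=T(s,g)h-\mu(s,g)\langle e_s,h\rangle e_s .
\]
We check below that Lemma~\ref{lem:pert} applies at the stated value of $a_1$, and that $\Lo^{-1}h_0$ is a multiple of the stated profile. In each case $0<g<2s$ for small $t>0$ and real $a$ near $a_1$.

Grant this for the moment. Propositions~\ref{prop:T} and~\ref{prop:var} then show that, for small $t>0$,
\[
\gamma_s=\bar\gamma-t\,a(t),\qquad\text{and}\qquad f(t):=\Lo^{-s}h(t)\ \text{ is a multiple of }f_s .
\]
Since $\int f(0)\ne0$, this proves \eqref{series}, so far with convergence in $L^2$.

\subsubsection{Wide cones: $\gamma<2$}
Here $\mu$ is holomorphic near $(1,\gamma)$ and vanishes for $s=1$. So $\cT(0,a)=I-(1+\lambda(\gamma))A^{-1}\ge0$, and $\mathcal N$ is spanned by $\varphi_1,\dots,\varphi_m$. We have
\[
\langle\cT(t,a)\varphi_i,\varphi_j\rangle=(1+\lambda(\gamma))^{-s}\sum_km_k(s,g)\langle P_k\varphi_i,P_k\varphi_j\rangle .
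\]
By Lemma~\ref{lem:shift}, $\varphi_i\in H^{1+\delta/2}(S)$. Thus the series converges uniformly for complex $(s,g)$ near $(1,\gamma)$, and we may differentiate it term by term. By \eqref{factor}, $\partial_gm_k(1,\gamma)=-(2\gamma+n-2)$ and
\begin{gather*}
\partial_sm_k(1,\gamma)=\big(\lambda(k)-\lambda(\gamma)\big)\big(\log4+\Theta(k)\big),\\
\Theta(k)=\psi\Big(\frac{k+2-\gamma}2\Big)+\psi\Big(\frac{k+n-2+\gamma}2\Big).
\end{gather*}
Adding a constant to $\Theta$ does not change the sum, because $Q_\gamma(\varphi_i,\varphi_j)=0$. In the basis $(\varphi_i)$ we therefore get
\[
\mathcal M(a)=\frac{2\gamma+n-2}{1+\lambda(\gamma)}\,(aI-M).
\]

The function $\Theta$ is strictly increasing on $[0,\infty)$. Replacing it by $\Theta-\Theta(\gamma)$ in \eqref{M} makes every term of $M_{ii}$ nonnegative, and the term $k=0$ positive. So $M_{ii}>0$. For $i\ne j$ we have $\varphi_i\varphi_j=0$. Moreover $K_{s,\gamma}\ge c(1-s)$ for $s$ near $1$. Hence \eqref{kernel} gives
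\[
(2\gamma+n-2)M_{ij}=\lim_{s\nearrow1}\frac1{1-s}\iint\varphi_i(\theta)\varphi_j(\zeta)K_{s,\gamma}(\theta,\zeta)\ge c\,p_ip_j>0 .
\]
By the Perron--Frobenius theorem, the largest eigenvalue $a_1$ of $M$ is positive and simple, with a positive eigenvector $\xi$. Thus condition (ii) holds with $h_0=\sum_i\xi_i\varphi_i$.

\subsubsection{Critical cones: $\gamma=2$}
Now $2s-g=t(a-2t)$, so
\[
\mu(s,g)=\frac{t\,\beta(1-t^2,2-at)}{a-2t}.
\]
This is holomorphic near $t=0$ as long as $a\ne0$, and it vanishes at $t=0$. So $\cT(0,a)$ and $\mathcal N$ are as before. We have $T(s,g)=T(1,2)+t(n+2)aA^{-1}+O(t^2)$. With the column vector $p=(p_1,\dots,p_m)^\top$, it follows that
\[
\mathcal M(a)=\frac1{1+2n}\Big((n+2)aI-\frac{c_n}a\,pp^\top\Big).
\]
At $a_1=(c_n|p|^2/(n+2))^{1/2}$ this matrix is nonnegative, with kernel spanned by $p$. Its derivative is positive definite. Thus condition (ii) holds with $h_0=\sum_ip_i\varphi_i$.

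\subsubsection{Narrow cones: $\gamma>2$}
Here $2s-g=(a-2)t$, and $\mu(s,g)=\beta(s,g)/(a-2)$ is holomorphic for $a\ne2$. With $v=\Lo^{-1}h$,
\[
\langle\cT(0,a)h,h\rangle=Q_2(v)-\frac{c_n}{a-2}\Big(\int v\Big)^2 .
\]
By \eqref{tau}, at $a_1=2+c_n\tau(2)$ this form is nonnegative, and it vanishes exactly on the multiples of $w_2$. Its derivative in $a$ is positive at $v=w_2$. Thus condition (i) holds with $h_0=\Lo w_2$.

\subsubsection{Convergence in $H^1$ and in $C^{0,\alpha}$}
Let $\mathcal Y=H^1_0(\omega)$, or let $\mathcal Y$ be as in Proposition~\ref{prop:U} if \eqref{Holder} holds. Let $\Pi$ be the orthogonal projection of $L^2(\omega)$ onto the span of the $\varphi_i$. The operator $I-(1+\lambda(\bar\gamma))A^{-1}+\Pi$ is positive definite on $L^2(\omega)$. On $\mathcal Y$ it is an injective compact perturbation of the identity, and so it is invertible there too.

We now work along the curve $a=a(t)$. For small complex $t$, the operator $T+\Pi$ is invertible on $L^2(\omega)$, and $U+\Pi$ is invertible on $\mathcal Y$. The function
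\[
\tilde f(t)=(U+\Pi)^{-1}\Big(\Pi f(t)+\mu\,\Big(\int f(t)\Big)A^{-s}1\Big)
\]
is holomorphic with values in $\mathcal Y$. For $t>0$, \eqref{intertwine} and $\cT h=0$ give
\[
(T+\Pi)\Lo^s\tilde f=\Pi h+\mu\langle e_s,h\rangle e_s=(T+\Pi)h .
\]
Hence $\tilde f=f$, and $f(t)/\int f(t)$ is holomorphic with values in $\mathcal Y$. \qed

\subsection{Proof of Theorem \ref{thm:uniform}}
Equation \eqref{secular} says that $\nu(s,g)\tau(g)=1$, and the left-hand side increases in $g$. To prove $\gamma_s\le g_s$ we may assume $\gamma_s>0$. Proposition~\ref{prop:var} and Lemma~\ref{lem:mk}(ii) give
\[
Q_{\gamma_s}(v)\ge\nu(s,\gamma_s)\Big(\int v\Big)^2\qquad\text{for all }v\in H^1_0(\omega).
\]
The choice $v=\varphi_1$ shows that $\gamma_s<\gamma$. Then \eqref{tau} gives $\nu(s,\gamma_s)\tau(\gamma_s)\le1$. Hence $\gamma_s\le g_s$.

\smallskip
From now on we assume \eqref{Hardy}, and constants depend only on $n$ and $c_H$. Since $d\le\pi$, we have $\lambda_1(\omega)\ge(\pi c_H)^{-2}$. So $\bar\gamma=\min\{\gamma,2\}$ is bounded below. Put $\eps=1-s$ and $x=\bar\gamma-g_s$. We claim that
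\begin{equation}\label{x}
c^{-1}\eps\le x(x+\ell)\le c\,\eps .
\end{equation}
By \eqref{secular} and \eqref{tau}, at $g=g_s$ we have
\[
2-g=\eps\Big(2+\frac{g\lambda(g)\tau(g)}{|S|}\Big),\qquad p_1^2\le(\gamma-g)(\gamma+g+n-2)\,\tau(g)\le|S| .
\]
If $\gamma>3$, this gives $2\eps\le x\le6\eps$, and \eqref{x} follows. If $\gamma\le3$, then $x(x+\ell)=(2-g)(\gamma-g)$, and
\[
\frac{g\lambda(g)\,p_1^2}{(n+3)|S|}\,\eps\le x(x+\ell)\le10\,\eps .
\]
Here $p_1$ is bounded below, because $\varphi_1\ge0$ has unit $L^2$ norm and lies in a bounded subset of $H^1(S)$. This proves \eqref{x} when $g\ge\bar\gamma/2$. Otherwise $x\ge\bar\gamma/2$, and the lower bound is trivial.

By \eqref{x}, $x$ is comparable to $\eps/(\ell+\sqrt\eps)$, which is at least $\eps/2$. So \eqref{twosided} will follow once we prove $g_s-\gamma_s\le c\eps$. For this we may assume that $\eps$ is small. Then $g_s$ is bounded below, by \eqref{x}.

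Let $g=g_s-N\eps$, where $N\ge1$ will be fixed below. We want $\gamma_s\ge g$, so we may assume $g>0$. The following constants do not depend on $N$. Since $2s-g\ge\eps$, we have $\nu(s,g)\le c$ and
\[
\Big|\beta(s,g)-\frac{g\lambda(g)}{|S|}\Big|\le c(\eps+2-g)\le c(2s-g).
\]
Hence $|\mu(s,g)-\nu(s,g)|\le c\eps$. By Cauchy's estimates in $\mathcal O'$, we also have
\[
\|T(s,g)-T(1,g)\|+\|e_s-e_1\|\le c\eps .
\]
Let $h\in L^2(\omega)$ be real and $v=\Lo^{-1}h$. Then \eqref{represent} gives
\[
q_{s,g}(\Lo^{-s}h)\ge\mathcal E(v)-c\eps\|h\|^2,\qquad\mathcal E(v):=Q_g(v)-\nu(s,g)\Big(\int v\Big)^2 .
\]
On the one hand, $\|h\|^2=\|\Lambda v\|^2\le\mathcal E(v)+c\|v\|^2$. On the other hand, $\nu(s,g)\le\nu(s,g_s)=1/\tau(g_s)$, so \eqref{tau} yields
\[
\mathcal E(v)\ge\big(\lambda(g_s)-\lambda(g)\big)\|v\|^2\ge Ng_s\,\eps\|v\|^2 .
\]
For small $\eps$ we conclude that $q_{s,g}(\Lo^{-s}h)\ge\eps(\frac12Ng_s-c)\|v\|^2$. This is nonnegative for a suitable $N=N(n,c_H)$. By Propositions~\ref{prop:T} and~\ref{prop:var}, $\gamma_s\ge g_s-N\eps$. \qed

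\section{Irregular cones}\label{sec:ex}

Let $n\ge3$. Both examples are obtained by removing sets which have positive capacity for the Laplacian, but not for $(-\Delta)^s$. We write $\dim$ for Hausdorff dimension.

\begin{Lemma}\label{lem:polar}
Let $\omega'\subset\omega$ be open, with $\dim(\omega\setminus\omega')<n-1-2s$. Then the two cones have the same exponent $\gamma_s$, and their functions $u_s$ agree almost everywhere.
\end{Lemma}

\begin{proof}
Let $C'$ be the cone over $\omega'$. The set $C\setminus C'$ has dimension less than $n-2s$, so it is polar for the stable process. Hence $u_s1_{C'}$ satisfies \eqref{mean} for $C'$. The claim follows by uniqueness.
\end{proof}

In the next lemma, a cap is identified with a ball of $\R^{n-1}$ by stereographic projection.

\begin{Lemma}\label{lem:perf}
Let $\Omega$ be a connected open subset of a hemisphere, and let $D$ be an open cap with $\overline D\subset\Omega$. Let $E_0\subset(0,1)^{n-1}$ be a compact set of positive $H^1$-capacity. Then $\lambda_1(\Omega)<\lambda_1(\Omega\setminus\overline D)$. Moreover, the numbers $\lambda_1(\Omega\setminus E)$, where $E\subset D$ is a finite union of homothetic copies of $E_0$, are dense in $[\lambda_1(\Omega),\lambda_1(\Omega\setminus\overline D)]$.
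\end{Lemma}

\begin{proof}
The strict inequality holds because the first eigenfunction of $\Omega$ is positive. Consider the closed cubes of side $\eps$ of a grid which are contained in $D$. Place a scaled copy of $E_0$ in each of them, and call the union $E^\eps$. By the capacitary Poincar\'e inequality \cite[Chapter 8]{AH}, in each such cube $\mathcal Q$ we have
\[
\int_{\mathcal Q}v^2\le c\eps^2\int_{\mathcal Q}|\nabla v|^2\qquad\text{for }v\in H^1_0(\Omega\setminus E^\eps).
\]
The normalized first eigenfunctions of $\Omega\setminus E^\eps$ are bounded in $H^1_0(\Omega)$, since $\lambda_1(\Omega\setminus E^\eps)\le\lambda_1(\Omega\setminus\overline D)$. Their weak limits as $\eps\to0$ vanish almost everywhere in $D$, and so belong to $H^1_0(\Omega\setminus\overline D)$. Therefore $\lambda_1(\Omega\setminus E^\eps)\to\lambda_1(\Omega\setminus\overline D)$.

Now remove the copies one at a time. It suffices to show that each step raises $\lambda_1$ by $o(1)$, uniformly as $\eps\to0$. The normalized first eigenfunction $\varphi$ of any intermediate set is bounded by a constant independent of $\eps$. This follows from the domination of its heat kernel by that of $S$. Since $n-1\ge2$, there is a Lipschitz function $0\le\eta\le1$, equal to $1$ near the next cube, with $\|\eta\|_{H^1(S)}=o(1)$. By the identity \eqref{agmon} with $\varpi=1-\eta$, the Rayleigh quotient of $(1-\eta)\varphi$ exceeds that of $\varphi$ by $o(1)$.
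\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}
We use the fact that a closed set of dimension less than $n-2$ does not disconnect a domain in $S$.

\smallskip
\emph{Part 1.} Let $E_0$ be a compact set of positive finite Hausdorff measure for the gauge $r^{n-3}\log^{-2}(1/r)$. It has dimension $n-3$ and positive $H^1$-capacity in $\R^{n-1}$ \cite[Chapter 5]{AH}. Let $\Omega$ be a hemisphere, and let $D$ be a concentric cap so large that $\lambda_1(\Omega\setminus\overline D)>2n$. Lemma~\ref{lem:perf} gives a set $E$ of dimension $n-3$ with $\lambda_1(\Omega\setminus E)>2n$. The set $\omega=\Omega\setminus E$ is connected and has $\gamma>2$. By Lemma~\ref{lem:polar}, for every $s$ its exponent $\gamma_s$ is that of the half-space, namely $s$.

\smallskip
\emph{Part 2.} Let $\Omega_0$ and $\Omega_1$ be opposite open hemispheres. Fix a closed cap around each pole, so small that the hemisphere with this cap removed is still wide. Inside these polar caps choose open caps $D_j$, $j\ge2$, with disjoint closures that avoid the poles. We require that $D_j$ shrinks to the pole of $\Omega_0$ for even $j$, and to the pole of $\Omega_1$ for odd $j$.

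We construct connected open sets $\Omega_j=\Omega_{j-2}\setminus E_j$ for $j\geq2$. Each $E_j\subset D_j$ will be a finite union of copies of a self-similar Cantor set with dimension in $(n-3,n-2)$. Such a Cantor set is Ahlfors regular and has positive $H^1$-capacity. Hence every set
\[
\omega_j=\Omega_{j-1}\cup\Omega_j
\]
will satisfy \eqref{Hardy}. With $l_j=\lambda_1(\Omega_j)$, we maintain the inequalities
\begin{equation}\label{induct}
l_{j-1}\le l_j<\lambda_1(\Omega_{j-1}\setminus\overline D_{j+1}),\qquad\text{with }l_{j-1}<l_j\text{ for }j\ge2 .
\end{equation}
They hold for $j=1$. Suppose that they hold for some $j\ge1$.

If $j\ge2$, we first choose $s_j$. By Theorem~\ref{thm:main}, in the cone over $\omega_j$ the exponent $\gamma_s$ tends to $\gamma(\Omega_{j-1})<\gamma(\Omega_j)$, and the limit profile vanishes on $\Omega_j$. So we can choose $s_j>1-1/j$, larger than all previous values, such that in this cone
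\begin{equation}\label{choice}
\gamma_{s_j}+\vartheta(s_j)<\gamma(\Omega_j),\qquad\int_{\Omega_j}u_{s_j}\le\frac1j\int_Su_{s_j}.
\end{equation}

Next we choose a Cantor set with dimension in $(n-3,n-1-2s_j)$, or in $(n-3,n-2)$ if $j=1$. By Lemma~\ref{lem:perf} and \eqref{induct}, there is a finite union $E_{j+1}\subset D_{j+1}$ of its copies such that
\[
l_j<\lambda_1(\Omega_{j-1}\setminus E_{j+1})<\lambda_1(\Omega_j\setminus\overline D_{j+2}).
\]
This is \eqref{induct} for $j+1$.

Let $\omega$ be the sphere with the equator, the two poles and all the sets $E_j$ removed. It is open and wide, and it has two components. By Proposition~\ref{prop:T}, $V(\omega)\subset H^1_0(\omega_j)$ for every $j$. So the quasicontinuous representative of any function in $V(\omega)$ vanishes quasi everywhere outside $\omega$. This gives $V(\omega)=H^1_0(\omega)$ \cite[Theorem 9.1.3]{AH}.

For $j\ge2$, the set $\omega_j\setminus\omega$ consists of the poles and the sets $E_i$ with $i>j$. Thus
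\[
\dim(\omega_j\setminus\omega)\le\max\{\dim E_{j+1},\,n-1-2s_{j+1}\}<n-1-2s_j .
\]
By Lemma~\ref{lem:polar}, \eqref{choice} also holds for the cone over $\omega$. Since $\gamma(\omega)\ge\gamma(\omega_{j+1})=\gamma(\Omega_j)$, we get $\gamma-\gamma_{s_j}>\vartheta(s_j)$.

Finally, by Theorem~\ref{thm:general}, the sequence $u_{s_j}$ has nonzero limit points along the even and along the odd indices. By \eqref{choice}, those along the even indices vanish in one half-space, and those along the odd indices vanish in the opposite one. Hence $u_{s_j}$ does not converge. \qed

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg. \emph{Function spaces and potential theory}. Springer, 1996.

\bibitem{An} A.~Ancona. On strong barriers and an inequality of Hardy for domains in $\R^n$. \emph{J. London Math. Soc. (2)}, 34:274--290, 1986.

\bibitem{BB} R.~Ba\~nuelos and K.~Bogdan. Symmetric stable processes in cones. \emph{Potential Anal.}, 21:263--288, 2004.

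\bibitem{BKLP} K.~Bogdan, P.~Knosalla, \L.~Le\.zaj, and D.~Pilarczyk. Self-similar solution for fractional Laplacian in cones. arXiv:2307.01825.

\bibitem{BSS} K.~Bogdan, B.~Siudeja, and A.~St\'os. Martin kernel for fractional Laplacian in narrow cones. \emph{Potential Anal.}, 42:839--859, 2015.

\bibitem{BS} L.~Brasco and A.~Salort. A note on homogeneous Sobolev spaces of fractional order. arXiv:1806.08945.

\bibitem{BdT} L.~Bungert and F.~del Teso. Convergence rates of the fractional to the local Dirichlet problem. arXiv:2408.03299.

\bibitem{DX} F.~Dai and Y.~Xu. \emph{Approximation theory and harmonic analysis on spheres and balls}. Springer, 2013.

\bibitem{Da} E.~B. Davies. Sharp boundary estimates for elliptic operators. \emph{Math. Proc. Cambridge Philos. Soc.}, 129:165--178, 2000.

\bibitem{DM} M.~Degiovanni and M.~Marzocchi. On the dependence on $p$ of the variational eigenvalues of the $p$-Laplace operator. \emph{Potential Anal.}, 43:593--609, 2015.

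\bibitem{FLS} R.~L. Frank, E.~H. Lieb, and R.~Seiringer. Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators. \emph{J. Amer. Math. Soc.}, 21:925--950, 2008.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda. \emph{Dirichlet forms and symmetric Markov processes}. De Gruyter, second edition, 2011.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, second edition, 1983.

\bibitem{JSW} S.~Jarohs, A.~Salda\~na, and T.~Weth. Differentiability of the nonlocal-to-local transition in fractional Poisson problems. arXiv:2311.18476.

\bibitem{Ka} T.~Kato. \emph{Perturbation theory for linear operators}. Springer, second edition, 1976.

\bibitem{Le} J.~L. Lewis. Uniformly fat sets. \emph{Trans. Amer. Math. Soc.}, 308:177--196, 1988.

\bibitem{Li} P.~Lindqvist. On non-linear Rayleigh quotients. \emph{Potential Anal.}, 2:199--218, 1993.

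\bibitem{Mi} K.~Michalik. Sharp estimates of the Green function, the Poisson kernel and the Martin kernel of cones for symmetric stable processes. \emph{Hiroshima Math. J.}, 36:1--21, 2006.

\bibitem{SW} E.~M. Stein and G.~Weiss. \emph{Introduction to Fourier analysis on Euclidean spaces}. Princeton University Press, 1971.

\bibitem{TTV} S.~Terracini, G.~Tortone, and S.~Vita. On $s$-harmonic functions on cones. \emph{Anal. PDE}, 11(7):1653--1691, 2018. arXiv:1705.03717.

\end{thebibliography}

\end{document}
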